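\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[comma,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{assumption}{Assumption}

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\x{{\bf x}}
\def\z{{\bf z}}

\begin{document}
\title{An Elementary Proof of the Lasso Convergence Rate\\ for Dependent Data with Polynomial Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Tsay obtained rates of convergence for the Lasso under weak sparsity when the covariates and the errors are serially dependent and have only polynomial moments. The known route to these rates is a high-dimensional Nagaev inequality, which rests on martingale inequalities in Banach spaces and on Talagrand's concentration inequality. We give a short, self-contained proof that needs none of these results. A symmetry argument bounds each coordinate of a dependent sum by a sum of squares. The squares are then treated one lag at a time, by truncation and the triangle inequality. The proof retains the rates, the range of the tuning parameter, and the probability bound of the original theorem. It also covers the critical dependence exponents, which the theorem includes but the Nagaev inequality omits.

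\medskip
MSC2020 Subject Classification: Primary 62J07; Secondary 62M10, 60E15.
\end{abstract}

\section{Introduction}
Regressions on time series often involve many heavy-tailed covariates. Consider the model
\begin{equation}\label{model}
y_i=\x_i^T\beta+e_i,\qquad 1\le i\le n,
\end{equation}
or $Y=X\beta+e$, where $\beta\in\mathbb R^p$ and $p\ge2$ may exceed $n$. For $\lambda>0$, a Lasso solution is any
\begin{equation}\label{lasso}
\hat\beta\in\arg\min_{b}\Big(\frac1{2n}|Y-Xb|_2^2+\lambda|b|_1\Big).
\end{equation}

For independent data, error bounds under exact and weak sparsity can be found in \citet{bickel} and \citet{negahban}. \citet{basu} treated Gaussian time series, and \citet{wuwu} treated the Lasso with a fixed design and dependent, heavy-tailed errors. \citet[Theorem 1]{han} allowed both the covariates and the errors to be dependent and heavy-tailed. The goal of this paper is a simpler proof of their theorem.

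The difficulty is to bound the largest entries of $X^Te$ and $X^TX-\E X^TX$. Moments of the largest covariate may appear in the heavy-tail term of the bound, but not in the term of order $\sqrt{n\log p}$. A union bound over scalar Nagaev inequalities loses a power of $p$; see Remark 3 of \citet{han}. Their proof is in a supplement that we have not consulted. Their thresholds have the form given by the high-dimensional Nagaev inequality of \citet{zhang}, which is the only earlier route to the theorem that we know. That inequality is proved by a dyadic sequence of $m$-dependent approximations and two substantial results. One is the Rosenthal--Burkholder inequality of \citet{pinelis} for martingales in Banach spaces. The other is the Fuk--Nagaev inequality of \citet{einmahl}, which is derived from Talagrand's inequality.

We pass to squares \emph{before} decomposing the dependence. After that step all terms are nonnegative, so a block of vectors can be bounded by the triangle inequality, and independent blocks by a Chernoff bound. These replace the two Banach-space results. Each lag leaves a single remainder, common to all coordinates, and the remainders are added by Minkowski's inequality. This replaces the dyadic scheme. The only further tool is the scalar Burkholder inequality, which is needed just at the critical exponent that \citet{zhang} exclude.

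The ingredients have precedents, although we prove them here. The passage to squares (Lemma \ref{lem:es}) is the Efron--Stein inequality of \citet[Lemma 1]{kuz}. Lemma \ref{lem:pos} uses the classical arguments of \citet{rosenthal} and \citet{hj}; \citet{cck} used a version of it in expectation for sums of squares of independent vectors. Blocking each lag separately comes from \citet{liu}. It was developed for Euclidean norms by \citet{mies}, and for weighted scalar sums by \citet{jirak}. Lemma \ref{lem:det} is a short form of the usual Lasso argument, with the localization by convexity found in \citet{buhlmann}. Our contribution is to apply the blocking to the Efron--Stein sum of squares, and to settle the critical exponent through the product form of the summands.

Section 2 recalls the dependence measures, Section 3 states the theorem, and Section 4 proves it. The Appendix contains a complement on the size of one constant and is not used in the proof.

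We write $|\cdot|_q$ for the $\ell_q$ norm, treating matrices as vectors, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. Minima and maxima are denoted by $\wedge$ and $\vee$. The constants implied by $\lesssim$ depend only on the moment and dependence exponents.

\section{Dependence Measures}
Let $\varepsilon_i,\varepsilon_i'$, $i\in\mathbb Z$, be i.i.d. By a \emph{process} we mean an integrable scalar or vector sequence of the form $u_i=g(\ldots,\varepsilon_{i-1},\varepsilon_i)$. Both $(\x_i)$ and $(e_i)$ are assumed to be processes. For a function $\xi$ of the $\varepsilon_i$, let $\xi^{(l)}$ be the result of replacing $\varepsilon_l$ by $\varepsilon_l'$. The functional dependence measure of \citet{wu} and the associated dependence-adjusted norms are
\begin{gather*}
\delta_{k,r}(u)=\big\|\,|u_i-u_i^{(i-k)}|_\infty\big\|_r,\\
W_{r,\alpha}(u)=\sup_{m\ge0}\,(m+1)^\alpha\sum_{k\ge m}\delta_{k,r}(u),\qquad
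M_{r,\alpha}(u)=\max_jW_{r,\alpha}(u_{\cdot j}).
\end{gather*}
\citet{han} denote these two norms by $\||u_\cdot|_\infty\|_{r,\alpha}$ and $\Psi_{r,\alpha}$. They agree for scalar processes, and are nondecreasing in $r$ and $\alpha$.

Write $\E_l=\E(\,\cdot\mid\varepsilon_l,\varepsilon_{l+1},\ldots)$. Because $\E_l\xi^{(l)}=\E_{l+1}\xi$, we have the telescoping sum
\begin{equation}\label{tele}
\E_{i-k}u_i-\E u_i=\sum_{l=0}^k\E_{i-l}\big(u_i-u_i^{(i-l)}\big).
\end{equation}
Letting $k\to\infty$ shows that a centered process satisfies
\begin{equation}\label{mom}
\big\|\,|u_i|_\infty\big\|_r\le W_{r,\alpha}(u),\qquad \max_j\|u_{ij}\|_r\le M_{r,\alpha}(u).
\end{equation}

\section{Convergence Rate of the Lasso}
Put $\Sigma=\E\x_i\x_i^T$ and $\hat\Sigma=X^TX/n$.

\begin{assumption}\label{a1}
The variables $\x_i$, $e_i$, and $\x_ie_i$ have mean zero, and $\lambda_{\min}(\Sigma)\ge\kappa>0$.
\end{assumption}

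\begin{assumption}\label{a2}
For some $0\le\theta<1$ and $K_\theta>0$, we have $\sum_j|\beta_j|^\theta\le K_\theta$, where $0^0=0$.
\end{assumption}

\begin{theorem}[\citealp{han}]\label{thm}
Let $q>2$, $\gamma>4$, $\tau=q\gamma/(q+\gamma)>2$, and $\alpha_X,\alpha_e>0$. Suppose that Assumptions \ref{a1} and \ref{a2} hold, and that $M_X=M_{\gamma,\alpha_X}(\x)$ and $M_e=M_{q,\alpha_e}(e)$ are finite. Set $W_X=W_{\gamma,\alpha_X}(\x)$, $\alpha=\alpha_X\wedge\alpha_e$, and
\begin{align*}
\nu&=1\vee(\gamma/4-\alpha_X\gamma/2),&
\omega&=\sqrt{\log p/n}\,M_X^2+n^{2\nu/\gamma-1}(\log p)^{3/2}W_X^2,\\
\rho&=1\vee(\tau/2-\alpha\tau),&
\lambda_0&=\sqrt{\log p/n}\,M_eM_X+n^{\rho/\tau-1}(\log p)^{3/2}M_eW_X.
\end{align*}
There is a constant $C_0$, depending only on $q,\gamma,\alpha_X,\alpha_e$, with the following property. If
\begin{equation}\label{cond}
\lambda\ge2C_0\lambda_0\qquad\text{and}\qquad K_\theta\,\omega\,\lambda^{-\theta}\le\frac{\kappa^{1-\theta}}{200C_0},
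\end{equation}
then, with probability at least $1-C_0(\log p)^{-\gamma/2}-4p^{-1}-C_0(\log p)^{-\tau}$, every Lasso solution satisfies
\begin{equation}\label{rates}
|\hat\beta-\beta|_2\le9\sqrt{K_\theta}\Big(\frac\lambda\kappa\Big)^{1-\theta/2},\qquad
|\hat\beta-\beta|_1\le40K_\theta\Big(\frac\lambda\kappa\Big)^{1-\theta}.
\end{equation}
\end{theorem}

\begin{rmk}
The statement makes three conventions of \citet{han} explicit. First, they display the loss without the factor $1/n$, but the $\lambda$ of their Theorem 1 is on the scale of (\ref{lasso}). Second, the mean-zero conditions are implicit there. The dependence-adjusted norms do not detect means, and $\E\x_ie_i=0$ is what identifies $\beta$. Third, they leave the constants in (\ref{cond}) unspecified. The Appendix shows that the bound on $K_\theta\omega\lambda^{-\theta}$ can even be any prescribed constant.
\end{rmk}

\begin{rmk}\label{rmk:pred}
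On the same event, the proof gives $|X(\hat\beta-\beta)|_2^2/n\le72\lambda K_\theta(\lambda/\kappa)^{1-\theta}$. Taking $\theta=0$ thus also recovers Theorem 2 of \citet{han} on exact sparsity.
\end{rmk}

\section{Proofs}
\subsection{A tail bound for dependent sums}
We start with two lemmas on independent variables.

\begin{lemma}\label{lem:es}
Let $S$ be a centered, square-integrable function of $(\varepsilon_l)_{l\le n}$, and let $V=\sum_{l\le n}\E_l[(S-S^{(l)})^2]$. Then $\P(|S|>av,\ V\le v^2)\le2e^{-a^2/2}$ for all $a,v>0$.
\end{lemma}

\begin{proof}
Exchanging $\varepsilon_l$ and $\varepsilon_l'$ changes the sign of $\Delta_l=S-S^{(l)}$. By Jensen's inequality and this symmetry, for real $t$,
\[
\E_{l+1}\exp\big(t\E_l\Delta_l-\tfrac12t^2\E_l\Delta_l^2\big)
\le\E_{l+1}e^{t\Delta_l-t^2\Delta_l^2/2}
=\E_{l+1}\big[\cosh(t\Delta_l)e^{-t^2\Delta_l^2/2}\big]\le1.
\]
Hence the product over $-m\le l\le n$ of the exponentials on the left has mean at most one. Because $\sum_{l=-m}^n\E_l\Delta_l=\E_{-m}S\to S$ almost surely, Fatou's lemma gives $\E e^{tS-t^2V/2}\le1$. Apply Markov's inequality with $t=\pm a/v$.
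\end{proof}

\begin{lemma}\label{lem:pos}
Let $Z_1,\ldots,Z_J$ be independent random vectors in $[0,\infty)^N$, let $s>1$, and suppose $\|\max_i|Z_i|_\infty\|_s\le b$. There is a random variable $R\ge0$, with $\|R\|_s\lesssim b$, such that
\[
\sum_iZ_{ij}\le2\sum_i\E Z_{ij}+2b\log N+R\qquad\text{for all }j\le N.
\]
\end{lemma}

\begin{proof}
By scaling, take $b=1/2$. Then $Z_{ij}\le(Z_{ij}\wedge1)+U_i$, where $U_i=|Z_i|_\infty{\bf1}\{|Z_i|_\infty>1\}$.

Because $e^x\le1+2x$ on $[0,1]$, the variable $T_j=\sum_i\{(Z_{ij}\wedge1)-2\E Z_{ij}\}$ has $\E e^{T_j}\le1$. So $T=(\max_jT_j-\log N)\vee0$ satisfies $\P(T>t)\le e^{-t}$. We take $R=T+U$ with $U=\sum_iU_i$, and it remains to bound $\|U\|_s$.

By Markov's inequality, all the $U_i$ vanish with probability at least $1/2$. Independence therefore gives
\[
\sum_i\E U_i\le\sum_i\E U_i^s\le2\,\E\sum_iU_i^s{\bf1}\{U_l=0\text{ for all }l\ne i\}\le2\,\E\max_iU_i^s\le1.
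\]
As $U-U_i$ is independent of $U_i$,
\[
\|U\|_s^s=\sum_i\E[U_iU^{s-1}]\le2^{s-1}\sum_i\big\{\E U_i^s+\E U_i\,\E[(U-U_i)^{s-1}]\big\}\le2^{s-1}\big(1+\|U\|_s^{s-1}\big).
\]
Thus $\|U\|_s\le2^s$.
\end{proof}

Now let $(u_i)$ be a process in $\mathbb R^N$, $N\ge2$, with finite moments of order $r=2s>2$. For each lag $k\ge0$, define the nonnegative vectors $h_{ik}$ by
\[
h_{ikj}=\E_{i-k}\big[(u_{ij}-u_{ij}^{(i-k)})^2\big],\qquad j\le N.
\]
Cut $\{1,\ldots,n\}$ into $J_k=\lceil n/m_k\rceil$ consecutive blocks $I$ of length $m_k=(k+1)\wedge n$, the last possibly shorter. For nonnegative variables $f_1,\ldots,f_n$, write $B_k(f)=\|\max_I\sum_{i\in I}f_i\|_s$. Finally, set
\[
\mu_k=B_k(|h_{\cdot k}|_\infty)^{1/2},\qquad A=\sum_{k\ge0}\mu_k,\qquad D_j=\sum_{k\ge0}\delta_{k,2}(u_{\cdot j}).
\]

\begin{proposition}\label{prop}
Let $S_j=\sum_{i=1}^n(u_{ij}-\E u_{ij})$ and $t>0$. With probability at least $1-2/N-C_rt^{-r}$, where $C_r$ depends only on $r$,
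\[
|S_j|\le2\sqrt{\log N}\,\big\{\sqrt{2n}\,D_j+(2\sqrt{\log N}+t)A\big\}\qquad\text{for all }j\le N.
\]
\end{proposition}

\begin{proof}
We may assume $0<A<\infty$. Let $V_j$ correspond to $S_j$ as in Lemma \ref{lem:es}. The difference $S_j-S_j^{(l)}$ is the sum of $u_{l+k,j}-u_{l+k,j}^{(l)}$ over the $k\ge0$ with $1\le l+k\le n$. Minkowski's inequality, first under $\E_l$ and then in $\ell_2$, yields
\begin{equation}\label{mink}
V_j^{1/2}\le\Big\{\sum_{l\le n}\Big(\sum_{k\ge0}h_{l+k,k,j}^{1/2}{\bf1}\{1\le l+k\le n\}\Big)^2\Big\}^{1/2}
\le\sum_{k\ge0}\Big(\sum_{i=1}^nh_{ikj}\Big)^{1/2}.
\end{equation}
The vector $h_{ik}$ depends only on $\varepsilon_{i-k},\ldots,\varepsilon_i$. So the sums $\sum_{i\in I}h_{ik}$ over the odd-numbered blocks are independent, as are those over the even-numbered blocks. Applying Lemma \ref{lem:pos} to both families, with $b=\mu_k^2$, gives
\[
\sum_{i=1}^nh_{ikj}\le2n\,\delta_{k,2}(u_{\cdot j})^2+4\mu_k^2\log N+R_k\quad\text{for all }j,\qquad\|R_k^{1/2}\|_r\lesssim\mu_k.
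\]
Take square roots and sum over $k$. By (\ref{mink}),
\[
V_j^{1/2}\le\sqrt{2n}\,D_j+2A\sqrt{\log N}+R,\qquad R=\sum_kR_k^{1/2},\qquad\|R\|_r\lesssim A.
\]
Now $\P(R>tA)\le C_rt^{-r}$. Apply Lemma \ref{lem:es} to each $S_j$, with $a=2\sqrt{\log N}$ and with $v$ equal to the expression in braces in the statement. These $N$ applications exclude an event of probability at most $2N\cdot N^{-2}$.
\end{proof}

\subsection{Products of two processes}
Next, we bound $D_j$ and $A$ for the summands that arise in regression.

\begin{lemma}\label{lem:prod}
Let $(\x_i)$ and $(\z_i)$ be centered processes, $1/r=1/\gamma+1/q<1/2$, and $\alpha>0$. For $u_i=\x_i\z_i^T$,
\[
\max_jD_j\le2M_{\gamma,\alpha}(\x)M_{q,\alpha}(\z),\qquad
A\lesssim n^{(1/r)\vee(1/2-\alpha)}\,W_{\gamma,\alpha}(\x)W_{q,\alpha}(\z).
\]
\end{lemma}

\begin{proof}
The first bound follows from (\ref{mom}) and H\"older's inequality, applied to each entry of
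\begin{equation}\label{leib}
u_i-u_i^{(l)}=(\x_i-\x_i^{(l)})\z_i^T+\x_i^{(l)}(\z_i-\z_i^{(l)})^T.
\end{equation}
For the second, scale so that $W_{\gamma,\alpha}(\x)=W_{q,\alpha}(\z)=1$. In the same way, $\delta_{k,r}(u)\le d_k:=\delta_{k,\gamma}(\x)+\delta_{k,q}(\z)$, and hence $\||h_{ik}|_\infty\|_s\le d_k^2$. Bounding a maximum of $s$th powers by their sum gives
\begin{equation}\label{crude}
B_k(f)\le J_k^{1/s}m_k\max_i\|f_i\|_s.
\end{equation}
Therefore $\mu_k\lesssim n^{1/r}m_k^ad_k$, where $a=1/2-1/r$. For any $b\le1$ we have $m_k^b\le\sum_{m=1}^{m_k}m^{b-1}$, so that
\begin{equation}\label{abel}
\sum_{k\ge0}m_k^bd_k\le\sum_{m=1}^nm^{b-1}\sum_{k\ge m-1}d_k\le2\sum_{m=1}^nm^{b-\alpha-1}.
\end{equation}
The choice $b=a$ proves the lemma whenever $\alpha\ne a$.

\medskip\noindent
\emph{The critical exponent $\alpha=a$.} Here (\ref{abel}) leaves a factor $\log n$. To remove it, we use the fact that one factor in each term of (\ref{leib}) averages out over a long block. We claim that, for some $c\in(0,1/2)$ depending only on $q$ and $\gamma$,
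\begin{equation}\label{gain}
\mu_k\lesssim n^{1/r}m_k^ad_k\big\{(m_k/n)^c+m_k^{-c}\big\}.
\end{equation}
Given this, (\ref{abel}) with $b=a+c$ and $b=a-c$ yields $A\lesssim n^{1/r}$, as required.

Fix $k$, and drop it from $B_k$, $J_k$, and $m_k$. Put $F_i=|\z_i|_\infty^{q/s}$ and
\[
f_i=\E_{i-k}F_i,\qquad g_i=\E_{i-k}|\x_i-\x_i^{(i-k)}|_\infty^{\gamma/s}.
\]
Use H\"older's inequality with exponents $\gamma/r$ and $q/r$ three times: under $\E_{i-k}$, within each block, and under $\E$. It shows that the first term of (\ref{leib}) contributes at most $2B(g)^{r/\gamma}B(f)^{r/q}$ to $\mu_k^2$. By (\ref{crude}), $B(g)\le J^{1/s}m\,d_k^{\gamma/s}$.

For $f$ we can improve on (\ref{crude}). We have $\E F_i\le1$ by (\ref{mom}), and $\delta_{l,s}(F)\lesssim\delta_{l,q}(\z)$ by the mean value theorem and H\"older's inequality. Expand $f_i-\E F_i$ by (\ref{tele}). For fixed $l$, the terms $\E_{i-l}(F_i-F_i^{(i-l)})$ are martingale differences as $i$ decreases, with $\mathcal L^s$ norms at most $\delta_{l,s}(F)$. By the inequality of \citet{burk}, for $s>1$, a sum of $m$ real martingale differences with $\mathcal L^s$ norms at most $\delta$ has $\mathcal L^s$ norm at most $C_sm^{1/(s\wedge2)}\delta$. Summing over $l$, we obtain
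\[
B(f)\le m+J^{1/s}\max_I\Big\|\sum_{i\in I}(f_i-\E F_i)\Big\|_s\lesssim J^{1/s}m\,\zeta,\qquad
\zeta=J^{-1/s}+m^{1/(s\wedge2)-1}.
\]
The second term of (\ref{leib}) is handled identically, with $(\x,\gamma)$ and $(\z,q)$ exchanged. There $f_i=\E_{i-k}|\x_i^{(i-k)}|_\infty^{\gamma/s}=\E_{i-k+1}|\x_i|_\infty^{\gamma/s}$, so the expansion merely has one term fewer. Altogether,
\[
\mu_k^2\lesssim J^{1/s}m\,d_k^2\,(\zeta^{r/q}+\zeta^{r/\gamma}).
\]
Because $n/m\le J\le2n/m$ and $s>1$, this implies (\ref{gain}).
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
The remaining lemma is deterministic.

\begin{lemma}\label{lem:det}
Suppose that Assumption \ref{a2} holds, that $|X^Te|_\infty\le n\lambda/2$, and that
\begin{equation}\label{rsc}
v^T\hat\Sigma v\ge\kappa|v|_2^2-\epsilon|v|_1^2\qquad\text{for all }v\in\mathbb R^p,
\end{equation}
where $0\le200\,\epsilon K_\theta\lambda^{-\theta}\le\kappa^{1-\theta}$. Then every Lasso solution satisfies (\ref{rates}).
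\end{lemma}

\begin{proof}
Put $Q=8K_\theta(\lambda/\kappa)^{1-\theta}$, so that $25\epsilon Q\le\lambda$. Let $v$ lie on the segment from $0$ to $\hat\beta-\beta$. By convexity, the objective in (\ref{lasso}) is no larger at $\beta+v$ than at $\beta$. Hence $v^T\hat\Sigma v\le\lambda|v|_1+2\lambda(|\beta|_1-|\beta+v|_1)$. For every $t>0$,
\[
|\beta_j|+|v_j|-|\beta_j+v_j|\le2(|\beta_j|\wedge|v_j|)\le2\big(t^{1-\theta}|\beta_j|^\theta+v_j^2/t\big),
\]
as one sees by separating the cases $|v_j|\le t$ and $|v_j|>t$. Summing over $j$ with $t=8\lambda/\kappa$ gives
\begin{equation}\label{basic}
v^T\hat\Sigma v+\lambda|v|_1\le4\lambda Q+\tfrac12\kappa|v|_2^2.
\end{equation}
If $|v|_1\le5Q$, then (\ref{rsc}) and (\ref{basic}) imply
\begin{equation}\label{final}
\tfrac12\kappa|v|_2^2+\lambda|v|_1\le4\lambda Q+25\epsilon Q^2\le5\lambda Q.
\end{equation}
This rules out $|v|_1=5Q$, so $|v|_1<5Q$ on the whole segment. Thus (\ref{final}) holds at $v=\hat\beta-\beta$, which proves (\ref{rates}). Moreover, (\ref{basic}) then gives $v^T\hat\Sigma v\le9\lambda Q$, the bound in Remark \ref{rmk:pred}.
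\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Note that $\rho/\tau=(1/\tau)\vee(1/2-\alpha)$ and $2\nu/\gamma=(2/\gamma)\vee(1/2-\alpha_X)$. Apply Proposition \ref{prop} and Lemma \ref{lem:prod}, with $t=\log p$, first to $\x_ie_i$ (with $N=p$, $r=\tau$, and exponent $\alpha$) and then to $\x_i\x_i^T$ (with $N=p^2$, $r=\gamma/2$, and exponent $\alpha_X$). For a suitable $C_0$, we obtain
\[
|X^Te|_\infty/n\le C_0\lambda_0\qquad\text{and}\qquad|\hat\Sigma-\Sigma|_\infty\le C_0\omega
\]
with the stated probability. The second bound gives (\ref{rsc}) with $\epsilon=C_0\omega$. By (\ref{cond}), Lemma \ref{lem:det} applies.
\end{proof}

\section*{Appendix: The Constant in the Sparsity Condition}
Suppose the second condition in (\ref{cond}) is replaced by $K_\theta\omega\lambda^{-\theta}\le C$, with $C$ arbitrary. Then Theorem \ref{thm} still holds, with the bounds in (\ref{rates}) doubled and with the constants in the probability depending also on $C/\kappa^{1-\theta}$. To see this, use Lemma \ref{lem:det} with $\kappa/2$ in place of $\kappa$, and obtain (\ref{rsc}) from the next result with $\eta=\kappa^{1-\theta}/(400C)$. The proof uses Maurey's sampling argument, as in the transfer principle of \citet{oliveira}.

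\begin{proposition}
Let $(\x_i)$ be as in Theorem \ref{thm}, and let $\eta>0$. There is a constant $C_\eta$, depending only on $\eta,\gamma,\alpha_X$, such that, with probability at least $1-C_\eta(\log p)^{-\gamma/2}$,
\[
v^T\hat\Sigma v\ge\tfrac12v^T\Sigma v-\eta\,\omega|v|_1^2\qquad\text{for all }v\in\mathbb R^p.
\]
\end{proposition}

\begin{proof}
Scale so that $M_X=1$. Write $H=\hat\Sigma-\Sigma$, $\omega_1=\sqrt{\log p/n}$, $\sigma(w)=\|w^T\x_0\|_4$, and $b=\alpha_X/(1+\alpha_X)$. Fix an integer $\ell\ge2$, to be chosen in terms of $\eta$. By enlarging $C_\eta$, we may assume that $p$ is large in terms of $\ell$.

Consider the process with coordinates $(w^T\x_i)^2$, where $w$ runs over the $N=(2p)^\ell$ averages of $\ell$ signed coordinate vectors, listed with repetitions. Because $|w|_1\le1$, its quantity $A$ is at most that of $\x_i\x_i^T$. Splitting the lags at $m=\lfloor\sigma(w)^{-1/(1+\alpha_X)}\rfloor$ when $w\neq0$ gives
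\[
D_w\le2\sigma(w)\sum_k\delta_{k,4}(w^T\x)\le2\sigma(w)\{2m\sigma(w)+(m+1)^{-\alpha_X}\}\le6\sigma(w)^{1+b}.
\]
By Proposition \ref{prop} with $t=(\log p)/\ell$, and Lemma \ref{lem:prod}, with the required probability,
\begin{equation}\label{net}
|w^THw|\lesssim\sqrt\ell\,\omega_1\sigma(w)^{1+b}+\omega/\sqrt\ell\qquad\text{for all these }w.
\end{equation}
In particular, $\max_j|H_{jj}|\lesssim\sqrt\ell\,\omega$.

Fix such an $H$, and let $|v|_1=1$. Let $w$ be the average of $\ell$ independent vectors, each equal to ${\rm sign}(v_j)$ times the $j$th coordinate vector with probability $|v_j|$. The mean of $w^THw$ is $(1-1/\ell)v^THv+\ell^{-1}\sum_j|v_j|H_{jj}$. Expanding the fourth power shows that the mean of $\sigma(w-v)^4$ is $\lesssim\ell^{-2}$. Averaging (\ref{net}) therefore gives
\[
|v^THv|\lesssim\sqrt\ell\,\omega_1\sigma(v)^{1+b}+\ell^{-b/2}\omega.
\]
Because $\gamma>4$ and $\|v^T\x_0\|_\gamma\le1$, H\"older's inequality gives $\sigma(v)\le(v^T\Sigma v)^c\le1$ for some $c=c(\gamma)>0$. Hence $\sigma(v)^{1+b}\le1/\ell+\ell^{1/c}v^T\Sigma v$, and
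\[
|v^THv|\le C_\ell\,\omega_1v^T\Sigma v+C'\ell^{-b/2}\omega\le\tfrac12v^T\Sigma v+\tfrac12C_\ell^2\omega_1^2+C'\ell^{-b/2}\omega,
\]
where $C'$ does not depend on $\ell$. Finally, $W_X\ge1$ implies $\omega_1^2\le\omega/\sqrt{\log p}$. The last two terms thus sum to at most $\eta\omega$ if first $\ell$, and then $p$, is large enough.
\end{proof}

\end{document}
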